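\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks
\def\cc{{\mathbb C}}
\def\dd{{\mathbb D}}
\def\nn{{\mathbb N}}
\def\cb{{\mathcal B}}
\def\ca{{\mathcal C}}
\def\ce{{\mathcal E}}
\def\cj{{\mathcal J}}
\def\sh{{\mathscr H}}
\def\db{\bar\partial}
\def\ez{\varepsilon}
\def\id{{\rm id}}
\def\loc{{\rm loc}}
\def\re{\mathop{\rm Re}}
\def\ls{\lesssim}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf Planar Homeomorphisms with Prescribed Distortion
and Applications to Beltrami Equations
\footnotetext{2020 {\it Mathematics Subject Classification}:
Primary 30C62; Secondary 42B20, 46E35.\endgraf
{\it Key words and phrases}. Mapping of finite distortion, Beurling--Ahlfors transform,
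commutator, Beltrami equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\bf Abstract:} Let $K\ge1$ be a measurable function on the unit disk which is finite
almost everywhere. In this article, we prove that $K$ is the distortion function of a
homeomorphism of finite distortion. This answers a question of Florincescu, Martin and Yao.
The homeomorphism can be taken arbitrarily close to the identity, with differential in
weak $L^2$. We characterize the Orlicz bounds under which this approximation is always
possible and, for $q\in[1,\infty)$, the limits of $W^{1,2q}$-bounded sequences with
distortion exactly $K$. An application to Beltrami equations whose coefficient has
prescribed modulus is included.
\end{minipage}
\end{center}

\section{Introduction and statement of main results}\label{s1}

Let $f$ be a planar mapping of class $W^{1,1}_\loc$, and write
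$$|Df|:=|\partial f|+|\db f|\quad\text{and}\quad J_f:=|\partial f|^2-|\db f|^2.$$
The mapping $f$ has \emph{finite distortion} if $J_f\in L^1_\loc$, $J_f\ge0$, and $Df=0$
almost everywhere on $\{J_f=0\}$. Its \emph{distortion function} is $K_f:=|Df|^2/J_f$ where
$J_f>0$, and $K_f:=1$ elsewhere. By the measurable Riemann mapping theorem, every bounded
measurable $K\ge1$ is a distortion function: it suffices to solve the Beltrami equation
\begin{equation}\label{e-bel}
\db f=\mu\,\partial f
\end{equation}
with any $\mu$ of modulus $(K-1)/(K+1)$.

For unbounded $K$, equation \eqref{e-bel} may have no homeomorphic solution. An example is
the coefficient of the cavitation $z\mapsto z+z/|z|$, whose distortion is locally in $L^q$
for every $q<2$. The classical existence theorems therefore restrict the size of $K$.
Lehto \cite{Le} assumed a divergence condition on the circular means of $K$, and David
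\cite{Da} assumed exponential integrability. Iwaniec and Martin \cite{IM} found the sharp
subexponential condition; see also \cite[Chapter 20]{AIM}.

On the other hand, if only $K$ is prescribed, then the argument of $\mu$ is free. For bounded
$K$, Reich and Walczak \cite{RW} studied how this freedom affects conformality at a point.
Recently, Florincescu, Martin and Yao \cite[Section 8]{FMY} asked which functions
$K:\dd\to[1,\infty]$ on the unit disk, finite almost everywhere, are distortion functions
of mappings of finite distortion. In this article, we show that all of them are. The answer
is the same for the other customary distortion function, $(K_f+1/K_f)/2$.

To state the results, we need some notation. From now on, $K:\dd\to[1,\infty)$ is measurable.

\begin{defn}
Let $\mathscr G$ be the set of all homeomorphisms $f$ of $\cc$ such that $f(z)-z\to0$ as
$z\to\infty$, equipped with the complete metric
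$$d(f,h):=\sup_\cc|f-h|+\sup_\cc|f^{-1}-h^{-1}|.$$
Let $\sh$ be the set of all $f\in\mathscr G\cap W^{1,1}_\loc(\cc)$ which are holomorphic
outside $\overline\dd$ and satisfy $J_f>0$ almost everywhere. Finally, let
$$\sh(K):=\{f\in\sh:\ K_f=K\text{ almost everywhere in }\dd\}.$$
\end{defn}

The Jacobian of a Sobolev homeomorphism is locally integrable, so every member of $\sh$ has
finite distortion. Our first result is the existence theorem.

\begin{thm}\label{t-exist}
There exists an absolute constant $C_0$ such that, for any measurable $K:\dd\to[1,\infty)$
and $\ez\in(0,\infty)$, there exists $f\in\sh(K)$ with $d(f,\id)<\ez$ and
\begin{equation}\label{e-weak}
|\{z\in\dd:\ |Df(z)|>t\}|\le C_0t^{-2},\qquad t\in(0,\infty).
\end{equation}
In particular, $f\in W^{1,p}(\dd)$ for every $p\in[1,2)$.
\end{thm}

Composing $f$ with a Riemann map of $f(\dd)$ gives a self-homeomorphism of $\overline\dd$
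with distortion function $K$. The next result shows that, for solutions approaching the
identity, the integrability given by \eqref{e-weak} is optimal on the Orlicz scale.

\begin{thm}\label{t-orlicz}
Let $P:(0,\infty)\to(0,\infty)$ be continuous with $P(t)/t^{3/2}$ non-decreasing. Then the
following statements are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $\int_1^\infty P(t)t^{-3}\,dt<\infty$;
\item[{\rm(ii)}] for any measurable $K:\dd\to[1,\infty)$, there exists
$\{f_j\}_{j\in\nn}\subset\sh(K)$ such that $d(f_j,\id)\to0$ and
$\sup_j\int_\dd P(|Df_j|)<\infty$.
\end{enumerate}
\end{thm}

For a given $K$, the limits of solutions of higher integrability have the following
characterization.

\begin{thm}\label{t-limit}
Let $q\in[1,\infty)$ and $g\in\sh$.
\begin{enumerate}
\item[{\rm(i)}] If $K_g\le K$ almost everywhere in $\dd$ and $KJ_g\in L^q(\dd)$, then there
exists $\{f_j\}_{j\in\nn}\subset\sh(K)$ such that $d(f_j,g)\to0$ and
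$$\lim_{j\to\infty}\int_\dd|Df_j|^{2q}=\int_\dd(KJ_g)^q.$$
\item[{\rm(ii)}] If $\{f_j\}_{j\in\nn}\subset\sh(K)$ is bounded in $W^{1,2q}(\dd)$ and
$d(f_j,g)\to0$, then $K_g\le K$ almost everywhere in $\dd$ and
$$\int_\dd(KJ_g)^q\le\liminf_{j\to\infty}\int_\dd|Df_j|^{2q}.$$
\end{enumerate}
\end{thm}

Taking $g=\id$, we see that every integrable $K$ is the distortion of a homeomorphism of
finite Dirichlet energy. For bounded $K$, the description of uniform limits, without the
integral bounds, belongs to the convergence theory of Strebel and Ryazanov; see \cite{BGMR}.
Part (ii) is a standard semicontinuity statement (compare \cite{GI}), so the main point is
part (i).

We next give an application. For a general coefficient with $\|\mu\|_\infty=k_0<1$, the
range $p<1+1/k_0$ in Astala's $W^{1,p}_\loc$ theorem \cite{As} cannot be enlarged. Iwaniec
\cite{Iw} obtained all finite $p$ when $\mu$ has vanishing mean oscillation. If the argument
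of $\mu$ may be chosen, then no regularity of $|\mu|$ is needed.

\begin{thm}\label{t-bel}
Let $k:\dd\to[0,1)$ be measurable. Then there exists a measurable $\mu$, with $|\mu|=k$ in
$\dd$ and $\mu=0$ elsewhere, for which \eqref{e-bel} has a solution $f\in\sh$. Moreover,
\begin{enumerate}
\item[{\rm(i)}] if $(1-k)^{-1}\in L^q(\dd)$ for some $q\in[1,\infty)$, then $\mu$ and $f$
can be chosen so that $f\in W^{1,2q}(\dd)$;
\item[{\rm(ii)}] if $\|k\|_\infty<1$, then $\mu$ and $f$ can be chosen so that
$\exp(J_f+1/J_f)\in L^1(\dd)$, and hence $f\in W^{1,p}(\dd)$ for every $p\in[1,\infty)$.
\end{enumerate}
\end{thm}

\begin{rem}
(i) Theorem \ref{t-exist} has no analogue in $\mathbb R^n$ with $n\ge3$. Let $E$ be a Cantor
set of positive measure in the unit ball, and let $K:=1+\chi_E$. A mapping with this distortion
is quasiregular. By Liouville's theorem, it is constant or M\"obius on the connected dense
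open complement of $E$, and hence everywhere. This is a contradiction.

(ii) Theorem \ref{t-orlicz} concerns sequences rather than single solutions. We do not know
whether $\sh(K)\cap W^{1,2}(\dd)\neq\emptyset$ for every $K$. By Theorem \ref{t-limit}(i), this
set is non-empty if and only if some $g\in\sh$ satisfies $K_g\le K$ and $KJ_g\in L^1(\dd)$.
\end{rem}

The article is organized as follows.

In Section \ref{s2}, we localize oscillating functions to arbitrary measurable sets. This is
needed because the level sets of $K$ may have empty interior, so that cut-off functions are
not available. We use instead the compactness of commutators of the Beurling--Ahlfors
transform, which Iwaniec \cite{Iw} applied to \eqref{e-bel}, and a duality argument of the
type used by Uy \cite{Uy}.

Section \ref{s3} contains the proofs of Theorems \ref{t-exist} and \ref{t-orlicz}. We build
$\mu$ on one measurable layer at a time, using a periodic packing of radial stretchings whose
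weak $L^2$ norm does not depend on their distortion. The integral condition in Theorem
\ref{t-orlicz} is the one that governs the regularity of Jacobians in \cite{KKMOZ}.

In Section \ref{s4}, we prove Theorem \ref{t-limit} by the Baire category method for
differential inclusions. We use it in the form due to Kirchheim \cite{Ki}; see also
\cite{DM} and, for Beltrami equations, \cite{AFS}. Theorem \ref{t-bel} is deduced in
Section \ref{s5}.

We end with some conventions. Integrals are taken with respect to area, $|E|$ is the area of
$E$, and $\|\cdot\|_p$ is the norm of $L^p(\cc)$. We write $a\ls b$ if $a\le Cb$ for an
absolute constant $C$. A function is \emph{periodic} if it is invariant under
$\mathbb Z+i\mathbb Z$. For such a function $F$ and $j\in\nn$, we put $F^{(j)}(z):=F(jz)$.
Finally, $S:=(0,1)^2$.

\section{Localization of the Beurling--Ahlfors transform}\label{s2}

The Cauchy and Beurling--Ahlfors transforms are defined by
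$$\ca\omega(z):=\frac1\pi\int_\cc\frac{\omega(u)}{z-u}\,du\quad\text{and}\quad
\cb\omega(z):=-\frac1\pi\,{\rm p.\,v.}\int_\cc\frac{\omega(u)}{(z-u)^2}\,du.$$
We first recall the known results that we use. For (F1)--(F3), see
\cite[Chapters 3--5]{AIM} and \cite{HK}.
\begin{itemize}
\item[(F1)] The operator $\cb$ is unitary on $L^2$ and bounded on $L^p$ for $p\in(1,\infty)$,
and $\cb^*$ is of weak type $(1,1)$. We have $\db\ca=Id$, $\partial\ca=\cb$, and
$\cb\db V=\partial V$ for $V\in W^{1,2}(\cc)$.
\item[(F2)] If $|\mu|\le k_0\chi_\dd$ with $k_0<1$, then
$f^\mu:=\id+\ca(Id-\mu\cb)^{-1}\mu$ is a quasiconformal solution of \eqref{e-bel} and
belongs to $\sh$. For fixed $k_0$, these mappings form a compact subset of $(\mathscr G,d)$.
\item[(F3)] A sense-preserving homeomorphism $f\in W^{1,1}_\loc$ satisfies
$\int_EJ_f\le|f(E)|$ for any Borel set $E$. Equality holds if $f$ maps null subsets of $E$ to
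null sets, which is always the case when $f\in W^{1,2}_\loc$.
\item[(F4)] If $f_j\to f$ weakly in $W^{1,2}$ on a domain and $J_{f_j}\ge0$, then
$J_{f_j}\to J_f$ weakly in $L^1$ on compact subsets \cite{Mu}.
\item[(F5)] If $b\in C_c^\infty(\cc)$, then $[b,\cb]:=b\cb-\cb b$ is compact on $L^2$
\cite{Uc}.
\end{itemize}
We also use the Riemann--Lebesgue lemma in the following form. If $F\in L^1_\loc$ is periodic
and $b$ is bounded with bounded support, then
\begin{equation}\label{e-rl}
\lim_{j\to\infty}\int_\cc bF^{(j)}=\int_\cc b\int_SF.
\end{equation}

\begin{lem}\label{l-per}
Let $V\in W^{1,2}_\loc(\cc)$ be periodic, and let $b$ be bounded with bounded support. Then
$$\lim_{j\to\infty}\big\|\cb\big[b(\db V)^{(j)}\big]-b(\partial V)^{(j)}\big\|_2=0.$$
\end{lem}

\begin{proof}
If $b\in C_c^\infty$, we apply (F1) to $bV^{(j)}/j$. The difference in question then equals
$$\frac1j\big[V^{(j)}\partial b-\cb\big(V^{(j)}\db b\big)\big],$$
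which tends to $0$ in $L^2$. For general $b$ and $b'\in C_c^\infty$, it follows from
\eqref{e-rl} that
$$\lim_{j\to\infty}\big\|(b-b')|DV|^{(j)}\big\|_2=\|b-b'\|_2\|DV\|_{L^2(S)}.$$
Since $\cb$ is an isometry and $b'$ can be taken close to $b$ in $L^2$, the lemma follows.
\end{proof}

\begin{lem}\label{l-comm}
Let $A$ be a bounded measurable set. If $|\omega_j|\le2\chi_A$ and $\omega_j\to0$ weakly in
$L^2$, then $\cb\omega_j\to0$ in the norm of $L^2(\cc\setminus A)$.
\end{lem}

\begin{proof}
We have $\chi_{\cc\setminus A}\cb\omega_j=-[\chi_A,\cb]\omega_j$. For any $b\in C_c^\infty$,
(F5) gives $\|[b,\cb]\omega_j\|_2\to0$. By the H\"older inequality and (F1),
$$\|[\chi_A-b,\cb]\omega_j\|_2\ls\|\chi_A-b\|_4|A|^{1/4}.$$
Letting $b\to\chi_A$ in $L^4$ completes the proof.
\end{proof}

The next lemma provides Lipschitz vector fields which are holomorphic almost everywhere off a
given set and have small divergence. Let $C_1\ge1$ be a weak type $(1,1)$ constant for $\cb^*$.

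\begin{lem}\label{l-uy}
Let $A$ be a bounded measurable set with $|A|>0$, $\tau\in(0,1/32]$ and $\lambda:=C_1/\tau$.
Then there exists a sequence $\{\omega_j\}_{j\in\nn}$, tending weakly to $0$ in $L^2$, such that
\begin{enumerate}
\item[{\rm(i)}] $|\omega_j|\le2\chi_A$ and $|\cb\omega_j|\le2\lambda$ almost everywhere;
\item[{\rm(ii)}] $\|\omega_j\|_2^2\ge|A|/4$ and
$\limsup_{j\to\infty}\|\re\cb\omega_j\|_2^2\le8\tau|A|$.
\end{enumerate}
\end{lem}

\begin{proof}
We first claim that, if $|h|=\chi_A$, then the sets
$$\mathcal K:=\{v\in L^2:\ |v|\le\chi_A,\ \re\langle v,h\rangle\ge(1-\tau)|A|\}
\quad\text{and}\quad\mathcal L:=\{v\in L^2:\ |\cb v|\le\lambda\}$$
intersect. Both are convex, the first is non-empty and weakly compact, and the second is
closed. If they were disjoint, there would exist a non-zero $G\in L^2$ such that
$$\inf_{v\in\mathcal K}\re\langle v,G\rangle>\sup_{v\in\mathcal L}\re\langle v,G\rangle
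=\lambda\|\cb G\|_1.$$
In particular, $0<\|\cb G\|_1<\infty$. Let $t:=\lambda\|\cb G\|_1/|A|$. Since $G=\cb^*\cb G$,
we have $|\{|G|>t\}|\le\tau|A|$. Thus $v:=h\chi_{\{|G|\le t\}}$ belongs to $\mathcal K$, while
$\re\langle v,G\rangle\le t|A|=\lambda\|\cb G\|_1$. This contradiction proves the claim.

Now let $h_j(z):=i\,{\rm sgn}[\cos(2\pi j\re z)]\chi_A(z)$. Then $h_j\to0$ weakly by
\eqref{e-rl}. Lemma \ref{l-per}, applied to
$V(z):=2i\int_0^{\re z}{\rm sgn}[\cos(2\pi x)]\,dx$, gives $\|\cb h_j-h_j\|_2\to0$. By the
claim, there exist $v_j$ such that
$$|v_j|\le\chi_A,\qquad|\cb v_j|\le\lambda,\qquad\|v_j-h_j\|_2^2\le2\tau|A|.$$
After passing to a subsequence, $v_j$ has a weak limit $v$. This limit satisfies
$|v|\le\chi_A$, $|\cb v|\le\lambda$ and $\|v\|_2^2\le2\tau|A|$. Hence $\omega_j:=v_j-v$ tends
weakly to $0$, satisfies (i), and obeys
$$\|\omega_j-h_j\|_2^2\le8\tau|A|\le|A|/4.$$
Since $\|h_j\|_2^2=|A|$ and $\re h_j=0$, this gives (ii) and completes the proof.
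\end{proof}

\section{Homeomorphisms with arbitrary distortion}\label{s3}

We prove Theorem \ref{t-exist} in Subsection \ref{s3.1} and Theorem \ref{t-orlicz} in
Subsection \ref{s3.2}.

\subsection{Proof of Theorem \ref{t-exist}}\label{s3.1}

Let $k:=(K-1)/(K+1)$. A mapping $f\in\sh$ belongs to $\sh(K)$ exactly when
$|\db f|=k|\partial f|$ almost everywhere in $\dd$.

We begin with a standard model. By the Vitali covering theorem, we can fix countably many
disjoint open disks which are contained in $S$ and cover almost all of $S$. We extend this
family periodically. For $L\in[1,\infty)$, on each disk $B(c,r)$ of the family, let
$$G_L(z):=c+(z-c)\Big(\frac{|z-c|}r\Big)^{1/L-1}\quad\text{and}\quad
\theta(z):=-\frac{z-c}{\bar z-\bar c}.$$
Elsewhere, let $G_L(z):=z$. On each disk, $G_L$ has distortion $L$ and fixes the boundary,
and
$$\int_{B(c,r)}|DG_L|^2=L|B(c,r)|,\qquad|DG_L(z)|\le\frac r{|z-c|}.$$
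Consequently, $V_L:=G_L-\id$ is periodic and belongs to $W^{1,2}_\loc$, and
\begin{equation}\label{e-model}
\db V_L=\frac{L-1}{L+1}\,\theta\,(1+\partial V_L),\qquad\int_S|DG_L|^2=L,\qquad
|\{z\in S:\ |DG_L|>t\}|\le t^{-2}.
\end{equation}
Observe that neither $\theta$ nor the last bound depends on $L$.

\begin{lem}\label{l-layer}
Let $f:=f^\mu$ be as in {\rm(F2)} and $M\in[1,\infty)$. Let $A\subset\dd$ be a measurable set on
which $\mu=0$, $K\le M$ and $1/M\le|\partial f|\le M$. Then, for any $\ez\in(0,\infty)$, there
exists $\nu$, with $\nu=\mu$ off $A$ and $|\nu|=k$ on $A$, such that $h:=f^\nu$ has the following
properties:
\begin{enumerate}
\item[{\rm(i)}] $d(h,f)<\ez$ and $\|Dh-Df\|_{L^2(\cc\setminus A)}<\ez$;
\item[{\rm(ii)}] there exists a function $u\ge0$ on $A$ such that
$\|(|Dh|-u)_+\|_{L^2(A)}<\ez$ and
$$|\{z\in A:\ u(z)>t\}|\le\frac{32}{t^2}\int_AJ_f,\qquad t\in(0,\infty).$$
\end{enumerate}
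\end{lem}

\begin{proof}
Let $\nu_j:=\mu+k\chi_A\theta^{(j)}$ and $h_j:=f^{\nu_j}$, so that
$$|\nu_j|\le k_0:=\max\Big\{\|\mu\|_\infty,\frac{M-1}{M+1}\Big\}<1.$$
We show that $h_j$ has the required properties for all large $j$.

Fix $\delta>0$. Up to a null set, divide $A$ into finitely many sets $A_i$ of positive
measure on which
$$|k-k_i|\le\delta\quad\text{and}\quad a_i/2<|\partial f|\le a_i.$$
Here $a_i>0$ and $k_i=(L_i-1)/(L_i+1)$, with $L_i\in[1,M]$. Let $b_i:=\chi_{A_i}\partial f$,
$$\xi_j:=\db f+\sum_ib_i(\db V_{L_i})^{(j)}\quad\text{and}\quad
\zeta_j:=\partial f+\sum_ib_i(\partial V_{L_i})^{(j)}.$$
Since $\partial f=1+\cb\db f$, Lemma \ref{l-per} gives $\|1+\cb\xi_j-\zeta_j\|_2\to0$.

Off $A$, we have $\xi_j=\nu_j\zeta_j$. On $A_i$, we have $\xi_j=k_i\theta^{(j)}\zeta_j$ by
\eqref{e-model}. From this, \eqref{e-rl} and \eqref{e-model}, we deduce that
$$\limsup_{j\to\infty}\|\nu_j\zeta_j-\xi_j\|_2
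\le\delta\limsup_{j\to\infty}\|\zeta_j\|_{L^2(A)}\le\delta\sqrt{\pi M^3}.$$
Moreover,
$$(Id-\nu_j\cb)(\db h_j-\xi_j)=\nu_j(1+\cb\xi_j)-\xi_j,$$
and $(Id-\nu_j\cb)^{-1}$ has norm at most $(1-k_0)^{-1}$ on $L^2$. Therefore,
\begin{equation}\label{e-two}
\limsup_{j\to\infty}\big(\|\db h_j-\xi_j\|_2+\|\partial h_j-\zeta_j\|_2\big)
\le\frac{2\sqrt{\pi M^3}}{1-k_0}\,\delta.
\end{equation}

Off $A$, the pair $(\xi_j,\zeta_j)$ equals $(\db f,\partial f)$. Also, $\xi_j\to\db f$ weakly by
\eqref{e-rl}. The mappings $h_j$ do not depend on $\delta$, so \eqref{e-two} implies that
$Dh_j-Df\to0$ in $L^2(\cc\setminus A)$ and that $\db h_j\to\db f$ weakly in $L^2$. It follows
that $h_j\to f$ in distributions. By the compactness in (F2), $d(h_j,f)\to0$. This proves (i).

To prove (ii), fix $\delta$ so that the right-hand side of \eqref{e-two} is less than $\ez/2$.
On $A_i$, we have $|\xi_j|+|\zeta_j|\le a_i|DG_{L_i}|^{(j)}$. Choose $m\in\nn$ such that
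$$\sum_ia_i^2|A_i|\int_S\big(|DG_{L_i}|-2^m\big)_+^2<\frac{\ez^2}4,$$
and define $u:=a_i\min\{|DG_{L_i}|^{(j)},2^m\}$ on $A_i$. By \eqref{e-two} and \eqref{e-rl},
$\|(|Dh_j|-u)_+\|_{L^2(A)}<\ez$ for large $j$. By \eqref{e-rl} and \eqref{e-model}, for large
$j$ we also have the finitely many inequalities
$$\big|\big\{z\in A_i:\ |DG_{L_i}|^{(j)}>2^\ell\big\}\big|\le2\cdot4^{-\ell}|A_i|,
\qquad\ell\in\{0,\ldots,m\}.$$
They imply that, for any $t\in(0,\infty)$,
$$|\{z\in A_i:\ u>t\}|\le\frac{8a_i^2|A_i|}{t^2}\le\frac{32}{t^2}\int_{A_i}J_f,$$
where we used that $J_f=|\partial f|^2$ on $A$. Summing over $i$ completes the proof of
Lemma \ref{l-layer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-exist}]
We may assume that $\ez\le1$. Let $f_0:=\id$ and $R_0:=\dd$. Suppose that
$f_{n-1}=f^{\mu_{n-1}}$ and $R_{n-1}\subset\dd$ have been chosen, with $\mu_{n-1}=0$ on $R_{n-1}$
and $|\mu_{n-1}|=k$ on $\dd\setminus R_{n-1}$. Since $K$ is finite and
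$0<|\partial f_{n-1}|<\infty$ almost everywhere, we can choose $M_n$ so large that
$$A_n:=\{z\in R_{n-1}:\ K\le M_n,\ 1/M_n\le|\partial f_{n-1}|\le M_n\}$$
leaves a remainder $R_n:=R_{n-1}\setminus A_n$ with $|R_n|<2^{-n}$.

Applying Lemma \ref{l-layer} to $f_{n-1}$ and $A_n$ with tolerance $\ez_n\le2^{-n}\ez$, we obtain
$f_n=f^{\mu_n}$ and a function $u_n$ on $A_n$. By Lemma \ref{l-layer}(i), we may take $\ez_n$ so
small that
\begin{equation}\label{e-area}
\int_{R_n}J_{f_n}\le\int_{R_n}J_{f_{n-1}}+2^{-n}
\end{equation}
and
\begin{equation}\label{e-nonzero}
\big|\big\{z\in\dd\setminus A_n:\ |\partial f_n-\partial f_{n-1}|>2^{-n}|\partial f_{n-1}|\big\}\big|<2^{-n}.
\end{equation}
The sequence $\{f_n\}$ converges in $\mathscr G$ to some $f$ with $d(f,\id)<\ez$. This limit is
holomorphic outside $\overline\dd$.

We next estimate the differentials. By \eqref{e-area} and induction,
\begin{equation}\label{e-sum}
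\sum_{m=1}^n\int_{A_m}J_{f_{m-1}}+\int_{R_n}J_{f_n}\le\pi+1.
\end{equation}
The sets $A_m$ are disjoint and cover almost all of $\dd$. Hence $u:=\sum_mu_m\chi_{A_m}$ satisfies
$$|\{u>t\}|\le32(\pi+1)t^{-2}.$$
On $A_m$ with $m\le n$, we have
$$(|Df_n|-u)_+\le(|Df_m|-u_m)_++\sum_{\ell=m+1}^n|Df_\ell-Df_{\ell-1}|.$$
On $R_n$, we have $|Df_n|^2=J_{f_n}$. From Lemma \ref{l-layer} and \eqref{e-sum}, we therefore
deduce that
$$\|(|Df_n|-u)_+\|_{L^2(\dd)}\le2\sum_{m=1}^\infty\ez_m+\sqrt{\pi+1}\le5.$$
Thus every $f_n$ satisfies \eqref{e-weak} with one absolute constant.

The differences $Df_n-Df_{n-1}$ with $n>m$ have summable norms in
$L^2(A_m\cup(\cc\setminus\dd))$. So $Df_n$ converges almost everywhere. By the uniform weak
$L^2$ bound, it also converges in $L^p_\loc(\cc)$ for every $p\in[1,2)$. It follows that
$f\in W^{1,p}_\loc(\cc)$, that $f$ satisfies \eqref{e-weak}, and that $|\db f|=k|\partial f|$
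almost everywhere in $\dd$.

Finally, by \eqref{e-nonzero} and the Borel--Cantelli lemma, almost every $z\in\dd$ satisfies
$$|\partial f_n(z)|\ge(1-2^{-n})|\partial f_{n-1}(z)|>0\quad\text{for all large }n.$$
Hence $J_f=(1-k^2)|\partial f|^2>0$ almost everywhere in $\dd$. Outside $\overline\dd$, we have
$J_f>0$ because $f$ is univalent. Thus $f\in\sh(K)$, which completes the proof of
Theorem \ref{t-exist}.
\end{proof}

\subsection{Proof of Theorem \ref{t-orlicz}}\label{s3.2}

We first show that, when the integral in Theorem \ref{t-orlicz}(i) diverges, the Jacobian
cannot concentrate on a small set.

\begin{lem}\label{l-noconc}
Let $P$ be as in Theorem \ref{t-orlicz}, with $\int_1^\infty P(t)t^{-3}\,dt=\infty$. Let
$N\in\nn$, and let $Q_0$ be a square with $3Q_0\subset\dd$. Then there exists
$\gamma=\gamma(P,N,Q_0)>0$ such that any $f\in\sh$ with
$$\int_\dd P(|Df|)\le N\quad\text{and}\quad|f(Q_0)|\ge\tfrac34|Q_0|$$
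satisfies $|\{z\in Q_0:\ J_f(z)\ge1/4\}|\ge\gamma$.
\end{lem}

\begin{proof}
Let $F:=|Df|\chi_\dd$, and denote its average over a square $Q$ by $\langle F\rangle_Q$. Let $Q$
be a half-open dyadic subsquare of $Q_0$ of side length $\ell(Q)$. Since $f$ is a homeomorphism,
the diameter of $f(Q)$ is at most the length of the image of the boundary of any concentric
square between $Q$ and $3Q$. Averaging over these squares, we obtain
\begin{equation}\label{e-diam}
{\rm diam}\,f(Q)\ls\ell(Q)\langle F\rangle_{3Q}.
\end{equation}

Since $P$ grows superlinearly, there exists $t_0=t_0(P,N,Q_0)\ge1$ such that
$\langle F\rangle_{3Q_0}\le2t_0$. For $t\ge t_0$, let $\Omega_t$ be the union of the maximal dyadic
subsquares $Q$ with $\langle F\rangle_{3Q}>2t$. By maximality, each of them satisfies
$\langle F\rangle_{3Q}\le8t$. Hence \eqref{e-diam} and the weak type inequality for the
Hardy--Littlewood maximal operator give
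$$|f(\Omega_t)|\ls t^2|\Omega_t|\ls t\int_{\{F>t\}}F.$$
The sets $\Omega_t$ decrease as $t$ increases. Also, $\int_0^sP(t)t^{-2}\,dt\le2P(s)/s$ because
$P(t)/t^{3/2}$ is non-decreasing. Therefore, for any $T>t_0$,
$$|f(\Omega_T)|\int_{t_0}^T\frac{P(t)}{t^3}\,dt\ls\int_\dd F\int_0^F\frac{P(t)}{t^2}\,dt\ls N.$$
Thus we can choose $T=T(P,N,Q_0)$ such that $|f(\Omega_T)|\le|Q_0|/4$.

Let $E:=Q_0\setminus\Omega_T$. By \eqref{e-diam}, every dyadic subsquare $Q$ meeting $E$ satisfies
$|f(Q)|\ls T^2|Q|$. So $f$ maps null subsets of $E$ to null sets, and (F3) gives
$$\int_EJ_f=|f(E)|\ge|Q_0|/2.$$
By the Lebesgue differentiation theorem, $J_f\le4T^2$ almost everywhere in $E$. The conclusion
follows with $\gamma:=|Q_0|/(16T^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-orlicz}]
Assume (i). If $f$ satisfies \eqref{e-weak}, then
$$\int_\dd P(|Df|)\le\pi P(1)+C_0\sum_{m=0}^\infty4^{-m}P(2^{m+1})<\infty.$$
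Thus (ii) follows from Theorem \ref{t-exist}.

Now assume that (i) fails. Choose disjoint squares $Q_N$, $N\in\nn$, with $3Q_N\subset\dd$, and
let $\gamma_N:=\gamma(P,N,Q_N)$. Choose $L_N\ge1$ such that $\gamma_NP(\sqrt{L_N}/2)>N$. Define
$K:=L_N$ on $Q_N$ and $K:=1$ elsewhere.

Suppose that $\{f_j\}$ is as in (ii) for this $K$, and fix an integer
$N\ge\sup_j\int_\dd P(|Df_j|)$. For large $j$, we have $|f_j(Q_N)|\ge\frac34|Q_N|$. By Lemma
\ref{l-noconc}, $|Df_j|^2=L_NJ_{f_j}\ge L_N/4$ on a set of area at least $\gamma_N$. Hence
$\int_\dd P(|Df_j|)>N$. This contradiction completes the proof of Theorem \ref{t-orlicz}.
\end{proof}

\section{Characterization of limits}\label{s4}

We prove Theorem \ref{t-limit}(ii) in Subsection \ref{s4.1} and Theorem \ref{t-limit}(i) in
Subsection \ref{s4.2}.

\subsection{Proof of Theorem \ref{t-limit}(ii)}\label{s4.1}

\begin{proof}
The sequence $\{f_j\}$ converges to $g$ weakly in $W^{1,2}(\dd)$. Let $E\subset\dd$ be a compact
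set on which $K$ is bounded. By (F4),
$$|Df_j|^2=KJ_{f_j}\to KJ_g\quad\text{weakly in }L^1(E).$$
By the weak lower semicontinuity of convex integrals,
$$\int_E|Dg|^2\le\int_EKJ_g\quad\text{and}\quad
\int_E(KJ_g)^q\le\liminf_{j\to\infty}\int_E|Df_j|^{2q}.$$
Every measurable subset of $\dd$ is exhausted, up to a null set, by such sets $E$. Both
conclusions follow.
\end{proof}

\subsection{Proof of Theorem \ref{t-limit}(i)}\label{s4.2}

We prove a stronger statement, which keeps the Jacobian of the solution close to that of $g$.
For $s\in(0,\infty)$, let $\phi_q(s):=s^q-1-q\log s\ge0$.

\begin{prop}\label{p-main}
Let $q$ and $g$ be as in Theorem \ref{t-limit}{\rm(i)}, and let $w:=(KJ_g)^q$. Let
$\phi\in C^2(0,\infty)$ satisfy $\phi(1)=0$ and $\phi\ge\phi_q$. Then, for any
$\ez\in(0,\infty)$, there exists $f\in\sh(K)$ such that $d(f,g)\le\ez$ and
$$\cj(f):=\int_\dd w\,\phi(J_f/J_g)\le\ez.$$
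\end{prop}

We fix these data in what follows. Differentials are now measured in the Hilbert--Schmidt norm
$\|\cdot\|$, and we put $\ce(f):=\int_\dd\|Df\|^2$. Choose $\eta\in(0,1/8]$ such that
$$2\eta\big(1+2\pi+4\|w\|_{L^1(\dd)}\big)\le\ez.$$
Let $X_0$ be the set of all $f\in\sh$ of the form $\Phi\circ g$, where $\Phi$ is a bi-Lipschitz
homeomorphism of $\cc$, such that
\begin{equation}\label{e-X}
K_f\le K\ \text{almost everywhere in }\dd,\qquad d(f,g)<\ez,\qquad\cj(f)<\eta\,[1+\ce(f)].
\end{equation}
Then $g\in X_0$. Since $s^q\le2+2\phi_q(s)$, every $f\in X_0$ satisfies
$$\ce(f)\le2\int_\dd KJ_f\le2\pi+4\|w\|_{L^1(\dd)}+4\cj(f).$$
Together with \eqref{e-X}, this shows that
\begin{equation}\label{e-bdd}
\sup_{f\in X_0}\cj(f)\le\ez\quad\text{and}\quad\sup_{f\in X_0}\ce(f)<\infty.
\end{equation}
Outside $\overline\dd$, the energy of $f$ is twice the area of the image. Hence $X_0$ is bounded
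in $W^{1,2}_\loc(\cc)$.

By (F3) and $J_f>0$, each $f\in X_0$ and its inverse preserve null sets. We may therefore change
variables by $f$, and apply the chain rule to compositions of Lipschitz mappings with $f$.

\begin{lem}\label{l-step}
For any $M\in[1,\infty)$ and $m\in(0,\infty)$, there exists $\gamma>0$ with the following
property. Let $f\in X_0$, and let $A\subset\dd$ be a Borel set with $|A|\ge m$ on which
\begin{equation}\label{e-room}
K\le M,\qquad J_f,J_g\in[1/M,M],\qquad(1+1/M)K_f\le K.
\end{equation}
Then there exists $\{h_j\}_{j\in\nn}\subset X_0$ such that $d(h_j,f)\to0$ and
$\int_\dd\|Dh_j-Df\|^2\ge\gamma$ for all $j$.
\end{lem}

\begin{proof}
Let $A':=f(A)$, so that $|A'|\ge m/M$. Let $\{\omega_j\}$ be given by Lemma \ref{l-uy} for $A'$
and a parameter $\tau$, and let $\delta>0$ satisfy $4\lambda\delta\le1/(2M+1)$. We choose $\tau$
and $\delta$ below. Define
$$W_j:=\ca\omega_j,\qquad\Phi_j:=\id+\delta W_j,\qquad h_j:=\Phi_j\circ f.$$

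The functions $W_j$ are $4\lambda$-Lipschitz. They tend to $0$ pointwise because $\omega_j\to0$
weakly, and they decay at infinity uniformly in $j$. Hence $W_j\to0$ uniformly. It follows that
$d(h_j,f)\to0$, and that $DW_j\to0$ and $J_{\Phi_j}\to1$ weakly-$*$ in $L^\infty$.

The mapping $\Phi_j$ is bi-Lipschitz, with $J_{\Phi_j}\in[1/4,4]$ and $K_{\Phi_j}\le1+1/M$. Moreover,
$\db\Phi_j=0$ almost everywhere off $A'$. Thus $h_j\in\sh$ and, by \eqref{e-room}, $K_{h_j}\le K$
almost everywhere in $\dd$. It remains to study $\ce(h_j)$ and $\cj(h_j)$.

We first consider $\ce(h_j)$. We have $Dh_j-Df=\delta(DW_j\circ f)Df$. After a change of variables,
the inner product of this difference with $Df$ in $L^2(\dd)$ is the integral of $DW_j$ against a
fixed integrable function. Hence
\begin{equation}\label{e-E1}
\ce(h_j)=\ce(f)+\int_\dd\|Dh_j-Df\|^2+o(1).
\end{equation}
On $A$, the square of the smaller singular value of $Df$ is $J_f/K_f\ge J_f/M$. By Lemma
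\ref{l-uy}(ii), we therefore have
\begin{equation}\label{e-E2}
\int_\dd\|Dh_j-Df\|^2\ge\frac{\delta^2}M\int_{A'}|\omega_j|^2\ge\frac{\delta^2|A'|}{4M}.
\end{equation}

We next consider $\cj(h_j)$. Let $s:=J_f/J_g$ and $t_j:=J_{\Phi_j}\circ f$, so that
$$\cj(h_j)=\int_\dd w\,\phi(st_j).$$
Since $f\in X_0$, the function $s$ is essentially bounded above and away from zero. By Lemma
\ref{l-comm}, $J_{\Phi_j}=|1+\delta\cb\omega_j|^2\to1$ in measure off $A'$. So $t_j\to1$ in
measure on $\dd\setminus A$. As $w$ is integrable, dominated convergence gives
$$\int_{\dd\setminus A}w\,\phi(st_j)\to\int_{\dd\setminus A}w\,\phi(s).$$

On $A$, we have $w\le M^{2q}$ and $s\in[M^{-2},M^2]$. By Taylor's formula,
$$w\,\phi(st_j)\le w\,\phi(s)+ws\,\phi'(s)(t_j-1)+C_2(t_j-1)^2,$$
where $C_2$ depends only on $M$, $q$ and $\phi$. The integral of the middle term over $A$ tends to
$0$, by a change of variables and the weak-$*$ convergence of $J_{\Phi_j}$. For the last term,
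we use
$$J_{\Phi_j}-1=2\delta\re\cb\omega_j+\delta^2\big(|\cb\omega_j|^2-|\omega_j|^2\big).$$
Together with Lemma \ref{l-uy}, this gives
$$\limsup_{j\to\infty}\int_A(t_j-1)^2\le M\limsup_{j\to\infty}\int_{A'}(J_{\Phi_j}-1)^2
\le64M\delta^2(\tau+\delta^2\lambda^4)|A'|.$$

Combining these estimates with \eqref{e-E1} and \eqref{e-E2}, we conclude that
\begin{align*}
&\limsup_{j\to\infty}\,[\cj(h_j)-\eta\ce(h_j)]\\
&\qquad\le\cj(f)-\eta\ce(f)
+\delta^2|A'|\Big[64MC_2(\tau+\delta^2\lambda^4)-\frac\eta{4M}\Big].
\end{align*}
Choose first $\tau$, which determines $\lambda$, and then $\delta$, so that the last bracket is
negative. These choices do not depend on $f$ or $A$. Then $h_j$ satisfies \eqref{e-X} for all large
$j$, and we discard the other terms of the sequence. By \eqref{e-E2}, we may take
$\gamma:=\delta^2m/(4M^2)$. This completes the proof of Lemma \ref{l-step}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p-main}]
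Let $X$ be the closure of $X_0$ in $(\mathscr G,d)$. It is a non-empty complete metric space. Its
members belong to $W^{1,2}_\loc(\cc)$, are holomorphic outside $\overline\dd$, and lie within
distance $\ez$ of $g$.

For a smooth compactly supported mollifier $\rho$, the map $f\mapsto(f*D\rho)|_\dd$ is continuous from
$X$ to $L^2(\dd)$. Hence $f\mapsto Df|_\dd$ is a pointwise limit of continuous maps from $X$ to
$L^2(\dd)$. By Baire's theorem, it has a point of continuity $f\in X$.

Choose $f_n\in X_0$ with $d(f_n,f)\to0$. Then $Df_n\to Df$ in $L^2(\dd)$ and, after passing to a
subsequence, almost everywhere. Since $w>0$ almost everywhere and $\phi(s)\to\infty$ as $s\to0$,
Fatou's lemma and \eqref{e-bdd} show that $J_f>0$ almost everywhere in $\dd$ and that
$\cj(f)\le\ez$. Thus $f\in\sh$, and $K_{f_n}\to K_f\le K$ almost everywhere in $\dd$.

Suppose that $K_f<K$ on a subset of $\dd$ of positive measure. Then there exist $M$ and $m>0$ such
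that all the inequalities in \eqref{e-room} hold strictly for $f$ on a set of area greater than
$2m$. By almost everywhere convergence, for all large $n$ the mapping $f_n$ satisfies
\eqref{e-room} on a Borel set of area at least $m$. Lemma \ref{l-step} then provides
$h_n\in X_0$ such that
$$d(h_n,f_n)<\frac1n\quad\text{and}\quad\int_\dd\|Dh_n-Df_n\|^2\ge\gamma,$$
with $\gamma$ independent of $n$. Both $h_n$ and $f_n$ tend to $f$ in $X$, so this contradicts the
choice of $f$. Hence $f\in\sh(K)$, which completes the proof of Proposition \ref{p-main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-limit}(i)]
Apply Proposition \ref{p-main} with $\phi:=\phi_q$ and $\ez:=1/j$ to obtain $f_j\in\sh(K)$. For any
$\kappa>0$, there exists a constant $C_{(\kappa)}$ such that
$s^q\le1+\kappa+C_{(\kappa)}\phi_q(s)$ for all $s>0$. Therefore,
$$\int_\dd|Df_j|^{2q}=\int_\dd w\,(J_{f_j}/J_g)^q\le(1+\kappa)\int_\dd w+\frac{C_{(\kappa)}}j.$$
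Letting $j\to\infty$ and then $\kappa\to0$ gives the upper bound for the limit. The lower bound is
Theorem \ref{t-limit}(ii). This completes the proof of Theorem \ref{t-limit}.
\end{proof}

\section{An application to Beltrami equations}\label{s5}

\begin{proof}[Proof of Theorem \ref{t-bel}]
Let $K:=(1+k)/(1-k)$. Any $f\in\sh(K)$ has $\partial f\neq0$ almost everywhere and solves
\eqref{e-bel} with $\mu:=\db f/\partial f$. After a change on a null set, $|\mu|=k$ in $\dd$ and
$\mu=0$ elsewhere. The first assertion thus follows from Theorem \ref{t-exist}, and (i) follows
from Theorem \ref{t-limit}(i) with $g:=\id$.

For (ii), the function $K$ is bounded. We apply Proposition \ref{p-main} with $g:=\id$, $q:=1$ and
$$\phi(s):=\phi_1(s)+(s-1)^2e^{s+1/s}.$$
Here $w=K\ge1$, and $e^{s+1/s}\ls1+\phi(s)$ for all $s>0$. The resulting $f\in\sh(K)$ therefore
satisfies $\exp(J_f+1/J_f)\in L^1(\dd)$. Since $|Df|^2\le\|K\|_\infty J_f$ in $\dd$, it belongs to
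$W^{1,p}(\dd)$ for every $p\in[1,\infty)$. This completes the proof of Theorem \ref{t-bel}.
\end{proof}

\end{document}
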